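\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,9in},foot=0.6in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mbp}{\mathbf{p}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Coalescence Time for a Nonuniform Allocation Process:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each round of an allocation process, balls fall independently into $n$ boxes with probabilities $p_1,\dots,p_n$, and balls sharing a box merge. Let $T$ be the number of rounds needed to reduce $n$ balls to one, and let $c_r:=\sum_jp_j^r$. McSweeney and Pittel proved that $E[T]\sim 2c_2^{-1}$, and identified the limit law of $T$, assuming $c_2=o(\ln^{-2}n)$ and a further condition on $c_3$. We give a short, self-contained proof, based on one application of the Cauchy--Schwarz inequality and two union bounds. It yields an explicit error bound valid for all $n$ and all box probabilities, and shows that the condition on $c_3$ is unnecessary.
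\end{abstract}

\medskip
\noindent{\bf Remark.~} Asymptotic notation refers to $n\to\infty$, and ``whp'' means with probability tending to $1$. We write $x^+:=\max\{x,0\}$, and $\Rightarrow$ for convergence in distribution.

\section{Introduction}

Fix $n\ge2$ and a probability vector $\mbp=(p_1,\dots,p_n)$. In one \emph{round}, the available balls are dropped independently into $n$ empty boxes, box $j$ being chosen with probability $p_j$, and the contents of each occupied box become one ball. Let $B(t)$ be the number of balls after $t$ rounds, with $B(0)=n$. This is a nonincreasing Markov chain, and $T:=\min\{t:B(t)=1\}$ is its \emph{coalescence time}. The chances that two, or three, given balls choose a common box are
\[
c_2:=\sum_jp_j^2,\qquad c_3:=\sum_jp_j^3 .
\]
Note that $n^{-1}\le c_2\le1$, and that $\max_jp_j\le c_2^{1/2}$, whence $c_3\le c_2^{3/2}$.

For uniform $\mbp$, $T$ is the age of the most recent common ancestor of a Wright--Fisher population. Kingman's work \cite{King} gives $E[T]\sim2n$ and $T/n\Rightarrow W$, where
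\[
W:=\sum_{k\ge2}\frac{2}{k(k-1)}\,Y_k,\qquad E[W]=2,
\]
and the $Y_k$ are independent exponential variables of mean $1$. Donnelly \cite{Don} and M\"ohle \cite{Moehle} treated more general population models. The uniform case was later revisited, in the language of random functions, by Dalal and Schmutz \cite{DS}, Fill \cite{Fill}, and Goh, Hitczenko and Schmutz \cite{GHS}.

For nonuniform $\mbp$, Adler, Ahn, Karp and Ross \cite{AAKR} obtained $E[T]\sim2c_2^{-1}$ when $c_3/c_2<3/n$. McSweeney and Pittel \cite[Theorem 1.1]{MP} established this formula, along with the limit law, whenever
\begin{equation}\label{conds}
c_2=o(\ln^{-2}n)\quad\text{and}\quad c_3\le c_2^{3/2}\ln^{-(1/2+\ep)}n
\end{equation}
for some fixed $\ep>0$. Their upper bound divides the process into three phases, and controls the first through constrained variational problems and large deviation estimates drawn from a bivariate generating function. Their lower bound rests on a theorem of \cite{AAKR}, and for the limit law they refer to the argument of \cite{Fill}.

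We prove the following stronger form of their theorem directly.

\begin{theorem}\label{t1}
For every $n\ge2$ and every $\mbp$, one can define $T$ and $W$ on a common probability space so that
\begin{equation}\label{main}
E\,|c_2T-W|\le\frac{c_3}{c_2}\ln n+8c_2^{1/4}.
\end{equation}
In particular, if $c_2=o(\ln^{-2}n)$, then
\begin{enumerate}
\item[(i)] $E[T]=2c_2^{-1}(1+o(1))$;
\item[(ii)] $c_2T\Rightarrow W$, or equivalently $T/E[T]\Rightarrow W/2$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The second condition in \eqref{conds} is not needed. In fact, since $c_2\le c_3/c_2$, the bound \eqref{main} gives (i) and (ii) under the weaker hypothesis $c_3/c_2=o(\ln^{-1}n)$.

\item The arXiv version of \cite{MP} prints (ii) as $T/E[T]\Rightarrow W$. A factor of $2$ is misplaced there: by Fatou's lemma, nonnegative variables of mean $1$ cannot have a limit of mean $2$. We have stated the correct normalization.

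\item Several tools below are standard. Lemma \ref{drift} is the drift bound of Karp, Upfal and Wigderson \cite{KUW}; as we recall, it is applied to this very process in \cite{AAKR} and in the textbook \cite{RP}. The analogous sum appears in Schweinsberg's criterion \cite{Sch} for a coalescent to come down from infinity. Conditioning on the set of visited states is the approach of \cite{GHS} in the uniform case (see also \cite{Fill}), and our last step is the device behind Scheff\'e's lemma. What shortens the proof is Lemma \ref{cs}, which covers all states at once, together with the fact that after it only one-sided estimates are required.
\end{enumerate}

McSweeney and Pittel \cite[Theorem 1.2]{MP} also showed that the scale $\ln^{-2}n$ cannot be improved. This is not needed for Theorem \ref{t1}, but their example admits a quick analysis too, which we include. We keep $c_2$ away from $1$; some restriction is necessary, as $c_2=1$ forces $T=1$.

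\begin{theorem}\label{t2}
Fix $\delta>0$, and let $c=c(n)\le1-\delta$ satisfy $c\ln^2n\to\infty$. There are a constant $a=a(\delta)>0$ and vectors $\mbp$ with $c_2=c$ for which whp $T\ge ac^{-1/2}\ln n$. Hence $cE[T]\to\infty$.
\end{theorem}

Section \ref{upper} bounds $E[T]$ from above. Section \ref{lower} bounds $c_2T$ from below by $W$ minus a small error, and completes the proof of Theorem \ref{t1}. Section \ref{threshold} contains the proof of Theorem \ref{t2}, and Section \ref{fut} comments on other population models.

\section{Bounding the expected duration of the process}\label{upper}

Drop $k$ balls, and let $N_j$ be the number that land in box $j$. That box removes $(N_j-1)^+$ balls, so the expected loss in a round that starts with $k$ balls is
\[
d(k):=E\sum_j(N_j-1)^+ .
\]
An extra ball cannot decrease any $N_j$. Thus $d(k)$ is nondecreasing, and $d(k)\ge d(2)=c_2>0$ for $k\ge2$. It is natural to charge $1/d(k)$ rounds for the passage from $k$ balls to $k-1$. We first justify this, and then estimate the charge.

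\begin{lemma}\label{drift}
$\displaystyle E[T]\le\sum_{k=2}^n\frac1{d(k)}$.
\end{lemma}

\begin{proof}
Put $h(k):=\sum_{i=2}^k1/d(i)$, with $h(1)=0$. If $B(t)=k\ge2$, then by monotonicity of $d$,
\[
h(B(t))-h(B(t+1))\ge\frac{k-B(t+1)}{d(k)},
\]
and the right side has conditional mean $1$. Therefore
\[
E[h(B(t))]-E[h(B(t+1))]\ge P(B(t)\ge2)=P(T>t).
\]
Summing over $t\ge0$ and using $h\ge0$ gives $h(n)\ge E[T]$.
\end{proof}

\begin{lemma}\label{cs}
For every $k\ge2$,
\[
\frac{c_2}{d(k)}\le\frac{2}{k(k-1)}+\frac{c_3}{c_2}\cdot\frac1k .
\]
\end{lemma}

\begin{proof}
Counting ordered pairs and ordered triples of balls that share a box, we find
\begin{align*}
E\sum_jN_j(N_j-1)^+&=E\sum_jN_j(N_j-1)=k(k-1)c_2,\\
E\sum_jN_j^2(N_j-1)^+&=E\sum_jN_j(N_j-1)\bigl(2+(N_j-2)\bigr)=k(k-1)\bigl(2c_2+(k-2)c_3\bigr).
\end{align*}
The Cauchy--Schwarz inequality for $E\sum_j$, applied to $1$ and $N_j$ with the weights $(N_j-1)^+$, therefore reads
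\[
\bigl(k(k-1)c_2\bigr)^2\le d(k)\cdot k(k-1)\bigl(2c_2+(k-2)c_3\bigr).
\]
Divide by $d(k)k^2(k-1)^2c_2$ and use $k-2\le k-1$.
\end{proof}

Since $\sum_{k\ge2}\frac2{k(k-1)}=2$ and $\sum_{k=2}^n\frac1k\le\ln n$, the two lemmas give
\begin{equation}\label{ub}
c_2E[T]\le2+\frac{c_3}{c_2}\ln n .
\end{equation}
In particular, $T$ is almost surely finite.

\section{Lower bound and limiting distribution}\label{lower}

The variable $W$ describes a process that visits every state $k$ and leaves it at rate $\binom k2$. On the time scale $c_2^{-1}$, our chain could be faster either by skipping states or by leaving them sooner. A union bound controls each possibility. For $2\le k\le n$, let $I_k$ be the indicator that $B(t)=k$ for some $t$.

\begin{lemma}\label{skip}
$P(I_k=0)\le\binom k2c_2^{1/2}$.
\end{lemma}

\begin{proof}
Since $I_n=1$, assume $k<n$. Within each round, drop the balls one at a time, merging a ball at once if it hits an occupied box. The total number of balls, in boxes or still waiting, now goes from $n$ to $1$ in unit steps. Condition on the history up to the drop that first makes this total equal to $k$. Say that $i$ balls then lie in boxes, and $k-i$ are still waiting in the current round.

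If none of the waiting balls hits an occupied box, the round ends with $k$ balls, and $I_k=1$. The waiting balls successively find at most $i,i+1,\dots,k-1$ boxes occupied, and every box has probability at most $c_2^{1/2}$. So the conditional probability of a hit is at most
\[
\sum_{\ell=i}^{k-1}\ell\,c_2^{1/2}\le\binom k2c_2^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\pi_k<1$ be the probability that $k\ge2$ balls land in distinct boxes, and put $\lambda_k:=\ln(1/\pi_k)$, with $1/\lambda_k=0$ if $\pi_k=0$. A union bound over pairs gives $1-\pi_k\le\binom k2c_2$. Together with $\ln x\le x-1$, this yields
\begin{equation}\label{rate}
\frac1{\lambda_k}\ge\frac{\pi_k}{1-\pi_k}=\frac1{1-\pi_k}-1\ge\frac1{\binom k2c_2}-1 .
\end{equation}

Write $T=\sum_{k=2}^nT_k$, where $T_k:=|\{t\ge0:B(t)=k\}|$. By the Markov property, given the set of visited states, the times $T_k$ spent at those states are independent and geometric: $T_k>s$ with probability $\pi_k^s$ for $s=0,1,\dots$. This is the law of $1+\lfloor Y_k/\lambda_k\rfloor$. We may therefore take the sequence $(Y_k)$ independent of $(I_k)$, and set
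\[
T_k=I_k\bigl(1+\lfloor Y_k/\lambda_k\rfloor\bigr),\qquad 2\le k\le n .
\]
This places $T$ and $W$ on one probability space. By \eqref{rate},
\[
c_2T_k\ge\frac{c_2I_kY_k}{\lambda_k}\ge\frac{I_kY_k}{\binom k2}-c_2Y_k .
\]
Sum this over $2\le k\le m$, where $m:=\lceil c_2^{-1/4}\rceil\le n$. The result is
\[
c_2T\ge W-R,\qquad
R:=\sum_{k=2}^m\Biggl(\frac{1-I_k}{\binom k2}+c_2\Biggr)Y_k+\sum_{k>m}\frac{Y_k}{\binom k2}\ \ge\ 0 .
\]
By independence and Lemma \ref{skip},
\[
E[R]\le(m-1)\bigl(c_2^{1/2}+c_2\bigr)+\frac2m\le4c_2^{1/4}.
\]
Now $|x|=x+2(-x)^+$ for real $x$, and $(W-c_2T)^+\le R$. Hence, by \eqref{ub},
\[
E\,|c_2T-W|\le\bigl(c_2E[T]-2\bigr)+2E[R]\le\frac{c_3}{c_2}\ln n+8c_2^{1/4},
\]
which is \eqref{main}.

If $c_2=o(\ln^{-2}n)$, the right side tends to $0$, because $c_3/c_2\le c_2^{1/2}$. Thus $c_2E[T]\to2$ and $c_2T\Rightarrow W$, and so $T/E[T]\Rightarrow W/2$. This proves (i) and (ii).
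\end{proof}

\section{Proof of Theorem \ref{t2}}\label{threshold}

As in \cite{MP}, take $p_1=\theta\ge1/n$ and $p_2=\dots=p_n\le1/n$, with $\theta$ chosen so that $c_2=c$. Since $\theta\le c^{1/2}\le(1-\delta)^{1/2}$, there is $K=K(\delta)>0$ with $1-\theta\ge\exp(-Kc^{1/2})$. Put
\[
a:=\frac1{4K},\qquad t:=\lfloor ac^{-1/2}\ln n\rfloor,\qquad m:=\lceil n^{1/3}\rceil .
\]
Then $(1-\theta)^t\ge n^{-1/4}$ and $t=o(\ln^2n)$.

Number the original balls, and give each an itinerary of $t$ boxes, all entries being independent with law $\mbp$. Letting every merged ball follow the itinerary of its lowest-numbered constituent realizes the first $t$ rounds of the process.

The probability that two of the first $m$ itineraries specify the same box $j\ne1$ in the same round is at most $m^2t/n=o(1)$. The probability that each of the itineraries $2,\dots,m$ contains box $1$ is at most $(1-n^{-1/4})^{m-1}=o(1)$. Outside these two events, some itinerary $i\in\{2,\dots,m\}$ differs in every round from each of the itineraries $1,\dots,i-1$. By induction on the rounds, ball $i$ keeps its own itinerary and does not merge with a lower-numbered ball up to time $t$. So whp $T\ge t+1>ac^{-1/2}\ln n$. \qed

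\section{Concluding remarks, future work}\label{fut}

Section \ref{upper} uses only the monotonicity of $d(k)$ and the expected numbers of pairs and triples that share a box. Consequently \eqref{ub} holds, with the same proof, in any exchangeable (Cannings) population model of constant size $n$. There $c_2>0$ and $c_3$ are the probabilities that two, or three, given individuals have a common parent. A related logarithmic moment condition appears in the work of Li, Wang and Zheng \cite{LWZ} on scaling limits of such genealogies.

Lemma \ref{skip}, in contrast, uses the independence of the balls, and it is wasteful because it treats every occupied box as a heaviest one. We have not tried to optimize the resulting term $8c_2^{1/4}$, and we leave open the best possible error in \eqref{main}.

\end{document}
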